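\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Generic groups acting on products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a finite product of automorphism groups of regular trees. We
determine the closure of a generic finitely generated subgroup $\Gamma$ of
$A$. Either $\Gamma$ is discrete, or its closure contains the simple part of
every factor in which $\Gamma$ is unbounded. As soon as there are two trees,
measure and category disagree: the tuples that generate a discrete group with
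dense projections form a meager set of infinite Haar measure. In fact, random
elements that move a base point far enough generate a discrete free group with
high probability, whatever the directions in which they move it.
\end{abstract}

\section{Introduction}

Let $T_1,\ldots,T_r$ be regular trees of finite degrees $k_i\geq 3$, with base
vertices $o_i$. Put $A_i=\Aut(T_i)$ and $A=A_1\times\cdots\times A_r$, and
write $A_i^0=\Aut^0(T_i)$ for the simple subgroup of index $2$ in $A_i$. We
give $A$ the Haar measure in which the stabilizer of $(o_1,\ldots,o_r)$ has
mass $1$.

An $n$-tuple in $A$ generates a subgroup $\Gamma$, whose projection to $A_i$
we denote by $\Gamma_i$. Following Ab\'ert and Glasner \cite{AG}, we call a
property of $\Gamma$ \emph{generic} if the tuples for which it fails form a
subset of $A^n$ that is both null and meager. They proved that for one tree a
generic $\Gamma$ is free, and is discrete, precompact, or dense in a subgroup
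of index at most $2$. They asked whether such a trichotomy holds in other
locally compact groups. They showed that it fails for two trees, where one
projection may be dense and the other precompact.

This leaves open the main case, in which several projections are dense. The
projections are independent, so one expects the closure to be as large as they
allow. Our main result says that this is right for category and wrong for
measure.

\begin{theorem}
\label{main}Let $n,r\geq 2$ and let $\Gamma<A$ be a generic subgroup on $n$
generators. Then $\Gamma$ is free of rank $n$, and exactly one of the
following holds:\newline
a) some projection $\Gamma_i$ is discrete, and hence so is $\Gamma$;\newline
b) $\Gamma$ is discrete, but none of the $\Gamma_i$ is;\newline
c) the closure of $\Gamma$ contains $\prod_{i\in\mathcal I}A_i^0$ as a
cocompact subgroup, where $\mathcal I$ is the set of those $i$ for which
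$\Gamma_i$ is not precompact.\newline
The tuples in case b) form a meager set of infinite measure.
\end{theorem}

The difficult assertion is that case b) has positive measure. The set in
question has empty interior, so it cannot be reached by a condition that is
stable under perturbation, such as the Schottky condition. We use instead a
theorem about a single tree. For a tree $T$ with base vertex $o$, the
\emph{displacement} of $g\in\Aut(T)$ is $\ell(g)=d(o,og)$.

\begin{theorem}
\label{cancel}For every $k\geq3$ there is a constant $C$ with the following
property. Let $T$ be $k$-regular, let $n\geq2$ and $0<\varepsilon<1$, and let
$\ell_1,\ldots,\ell_n\geq0$ be arbitrary integers. Choose
$a_1,\ldots,a_n\in\Aut(T)$ independently, with $a_j$ Haar random among the
elements of displacement $\ell_j$. Then with probability at least
$1-\varepsilon$, every reduced word $s_1\cdots s_m$ in the $a_j^{\pm1}$
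satisfies
\begin{equation*}
\ell(s_1\cdots s_m)\geq \ell(s_1)+\cdots+\ell(s_m)-Cm\log(n/\varepsilon).
\end{equation*}
\end{theorem}

The constant does not depend on the $\ell_j$, and some of these may be zero.
If $a$ fixes $o$ and $b$ is hyperbolic, then $b^{j}a^{N}b^{-j}$ fixes $o$ for
suitable $N\geq1$, so the cancellation at one place in a word is unbounded.
The theorem says that it is bounded on average, in all words at once. Applied
in each factor, it gives the following.

\begin{corollary}
\label{far}Let $n,r\geq2$.\newline
1) There is a constant $C$, depending only on the trees, such that the
following holds for $0<\varepsilon<1$. Choose $n$ independent Haar random
elements of $A$ with prescribed displacements in each tree. If for each
element these add up to at least $C\log(n/\varepsilon)$, then with probability
at least $1-\varepsilon$ the group $\Gamma$ is free and discrete, and its
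orbit maps are quasi-isometric embeddings.\newline
2) On a subset of $A^n$ of infinite measure, $\Gamma$ has these properties and
projects densely to every $A_i$. If $n\geq r$, one can also require dense
projection to every proper subproduct of $A$.
\end{corollary}

The order $\log n$ in part 1) is best possible.

Discrete subgroups of products with dense projections have mostly been studied
when they are lattices. Burger and Mozes \cite{BM} proved, for suitable pairs
of groups acting on trees, that a closed \emph{cocompact} subgroup with dense
projections is discrete or open. Theorem \ref{main} contains such a dichotomy
for generic subgroups. Proper actions of surface groups on products of locally
finite trees are the subject of \cite{FLSS} and \cite{Button}. For products of
simple algebraic groups over local fields, Benoist asked whether a finitely
generated free group can be discrete and have dense projections (see
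\cite{BFMvL}). Examples are known if one gives up finite generation
\cite{Akhmedov}, and there are related ones over fields that are not locally
compact \cite{Tsouvalas}. Corollary \ref{far} shows that for trees such groups
are the typical outcome of a random choice.

The closest analogue of Theorem \ref{cancel} known to us is a problem of Bochi
and Fayad \cite{BF}. It concerns the growth of positive words in a hyperbolic
matrix and a rarely occurring generic rotation. Fayad and Krikorian \cite{FK}
and Avila and Roblin \cite{AR} obtained exponential growth when the frequency
of the rotation tends to zero fast enough. For discreteness one has to allow a
fixed positive frequency, and also inverses.

One may ask what our method says about Lie groups. We do not settle Benoist's
question. We do show, in Proposition \ref{GS}, that a single dense pair in a
simple Lie group satisfying a weak form of Theorem \ref{cancel} would refute
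the Greenberg--Shalom hypothesis on commensurators.

\bigskip

Section \ref{prelim} collects the results that we quote and describes the
random model. In Section \ref{lifting} we bound the probability that a given
word carries one given vertex to another, when the generators are already
known on a large ball. This is the heart of the paper, and it leads to Theorem
\ref{cancel} in Section \ref{cancelsec}. Theorem \ref{main} is proved in
Section \ref{trichotomy}. Section \ref{applications} contains Corollary
\ref{far} and the connection with Lie groups.

\section{Automorphisms and walks\label{prelim}}

Let $T$ be a $k$-regular tree rooted at $o$. Put $q=k-1$ and $|x|=d(o,x)$.
Groups act on the right, and $|w|$ is the length of a word $w$. An
automorphism is \emph{elliptic} if it fixes a vertex or a geometric edge. We
will use the following known results.

\begin{theorem}
\label{known}Let $n\geq2$.\newline
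(i) \textup{\cite{AG}} A generic $n$-tuple in $\Aut(T)$ freely generates a
group that is discrete, is precompact, or has closure containing
$\Aut^0(T)$.\newline
(ii) \textup{\cite{AG2}} For almost every $n$-tuple, every nontrivial word
fixes only finitely many vertices.\newline
(iii) \textup{\cite{Weidmann}} If an $n$-tuple generates a non-discrete group,
then some primitive element of $F_n$ takes an elliptic value on it.\newline
(iv) \textup{\cite{Tits}} A nontrivial subgroup of $\Aut(T)$ normalized by
$\Aut^0(T)$ contains $\Aut^0(T)$. A subgroup consisting of elliptic elements
fixes a vertex, a geometric edge or an end.\newline
(v) \textup{\cite{CDM}} Every proper open subgroup of $\Aut^0(T)$ is compact.
\end{theorem}

We also use that $\Aut(F_n)$ acts on $n$-tuples by measure-preserving
homeomorphisms \cite{AG}.

\bigskip

Let $a_1,\ldots,a_n$ be random as in Theorem \ref{cancel}. The $2n$ symbols
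$a_j^{\pm1}$ are called \emph{letters}. For a letter $s$ let
$J_s=[o,os^{-1}]$, so that $s$ maps $J_s$ onto $J_{s^{-1}}$. Until the proof
of Theorem \ref{cancel} at the end of Section \ref{cancelsec}, we condition on
the segments $J_s$ and on the restriction of each $s$ to the $1$-neighbourhood
of $J_s$. All estimates are uniform in these data. The symbol $C$ denotes
constants that depend only on $k$ and may change from line to line.

A \emph{step} is a pair $(x,s)$ with $x\notin J_s$. It leads from $x$ to $xs$,
and its \emph{reverse} is the step $(xs,s^{-1})$. A step together with its
reverse is a \emph{link}. The \emph{level} of the step, and of the link, is
\begin{equation*}
\max(|x|,|xs|)=\max\left(d(x,o),d(x,os^{-1})\right),
\end{equation*}
which is not random.

If $(x,s)$ is a step, then the parent of $x$ is its neighbour in the direction
of $J_s$. So $s$ maps the children of $x$ onto those of $xs$. After numbering
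the children of every vertex, we get a permutation
$\pi(x,s)\in\mathrm{Sym}(q)$. The reverse step carries the inverse
permutation. Now pick one letter from each pair $s,s^{-1}$. A picked letter is
Haar distributed on a coset of the pointwise stabilizer of the
$1$-neighbourhood of $J_s$. Hence the $\pi(x,s)$ with $s$ picked are
independent and uniform, and they determine the tuple. We call them its
\emph{coordinates}.

Let $\F_h$ be the finite $\sigma$-algebra generated by the permutations on the
steps of level less than $h$. Following the geodesic from $J_s$ to $x$, we see
that $xs$ is $\F_h$-measurable whenever $(x,s)$ has level at most $h$. Given
$\F_h$, the permutations on the different links of level $h$ are independent
and uniform.

A \emph{walk} is a pair $(x,u)$, where $u=s_1\cdots s_m$ is a reduced word and
each $(xs_1\cdots s_{i-1},s_i)$ is a step. Its \emph{level} is the largest
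level of its steps, or $0$ if there are none. Thus $\F_h$ determines all walks
of level at most $h$ and their vertices. A \emph{loop} is a walk with $u\neq1$
and $xu=x$.

Suppose that $(x,u)$ is a walk and $y$ is a descendant of $x$ at \emph{depth}
$j$, that is, at distance $j$ from $x$. Then $(y,u)$ is also a walk, called a
\emph{lift} of $(x,u)$. Its vertices are descendants at depth $j$ of those of
$(x,u)$, and the level of each step goes up by $j$. Taking ancestors shows
that if a lift repeats a vertex or a link, then so does the original walk, at
the same places.

\section{Lifting a walk\label{lifting}}

In this section we show that a given lift of a walk of level $h$ is unlikely
to end at a given vertex, even conditionally on $\F_h$. This is immediate if
some link of level $h$ is used only once. In general the walk may cross such a
link many times, and the contributions may cancel. We will see that this forces
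certain loops to stay closed as we lift them. So we begin by showing that a
loop has few closed lifts.

\bigskip

For a loop $(x,u)$ let $N_j(x,u)$ be the number of descendants of $x$ at depth
$j$ that are fixed by $u$. The next lemma is a uniform version of Theorem
\ref{known}(ii). The branching process in its proof comes from Ab\'ert and
Vir\'ag \cite{AV}, and the use of a deepest step from \cite{AG2}.

\begin{lemma}
\label{fixed}Let $H\geq C\log n$ be an integer. Outside an event $B_H$ of
probability at most $e^{-H^2}$, every loop $(x,u)$ with $|u|\leq H^3$ and of
level at most $H-j$ satisfies $N_j(x,u)\leq\exp(C\log^2H)$.
\end{lemma}

\noindent\textbf{Proof.} Call a loop \emph{simple} if it visits no vertex
twice, apart from ending where it starts. Since words are reduced, a simple
loop uses no link twice.

Fix $x,u,h$, and condition on $\F_h$ on the event that $(x,u)$ is a simple
loop of level $h$. Choose a step of level $h$ in it. Each closed lift at depth
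$j$ contains one lift of this step. Its link has level $h+j$ and occurs
nowhere else in the closed lifts at that depth. So, given $\F_{h+j}$, the word
$u$ induces independent uniform permutations on the children of its fixed
vertices at depth $j$. Hence $N_j$ is a Galton--Watson process, whose
offspring $X$ is the number of fixed points of a uniform element of
$\mathrm{Sym}(q)$. For real $b\geq2$ we have
\begin{equation*}
\Ex(1+1/b)^X=\sum_{i=0}^{q}\frac{b^{-i}}{i!}\leq 1+\frac1{b-1}.
\end{equation*}
Iterating from $b=2H$ gives $\Ex(1+1/(2H))^{N_j}\leq2$ for $j\leq H$, and so
$\Prob(N_j>H^5)\leq2e^{-H^4/3}$.

Let $B_H$ be the event that $N_j>H^5$ for some $j\leq H$ and some simple loop
of level at most $H$ and length at most $H^3$. There are at most
$(H+1)k^{H+1}(2n)^{H^3+1}$ choices of $(j,x,u)$, so
$\Prob(B_H)\leq e^{-H^2}$.

Assume that $B_H$ fails. For $m\leq H^3$ let $M(m)$ be the largest of $1$ and
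the numbers $N_j(x,u)$, taken over all $j$ and all loops of length at most $m$
and level at most $H-j$. Consider such a loop. If $u=vcv^{-1}$ as a reduced
word, then $N_j(x,u)=N_j(xv,c)$, so we may assume that $u$ is cyclically
reduced.

A closed lift that is not simple contains a loop labelled by a cyclic subword
of $u$ of length at most $m/2$. This is a closed lift of a loop contained in
$(x,u)$, and together with its position it determines the whole lift. So at
each depth up to $j$ there are at most $m^2M(m/2)$ closed lifts that are not
simple. A simple closed lift has a first simple ancestor, which is either
$(x,u)$ itself or a child of a closed lift that is not simple. Therefore
\begin{equation*}
M(m)\leq m^2M(m/2)+\left(1+Hqm^2M(m/2)\right)H^5\leq 3qH^{12}M(m/2).
\end{equation*}
Since $M(m)=1$ for $m<1$, the lemma follows. $\square$

\bigskip

From now on $h_0=\lceil C\log(n/\varepsilon)\rceil$, with a sufficiently large
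constant. Let $Q_h\in\F_h$ be the event that
$\Prob(B_H\mid\F_{h'})\leq k^{-H}$ for all $H\geq h_0$ and all $h'\leq h$, and
let $Q=\bigcap_hQ_h$. By Doob's maximal inequality,
\begin{equation}
1-\Prob(Q)\leq\sum_{H\geq h_0}k^He^{-H^2}\leq\varepsilon/3.  \label{Q}
\end{equation}
Let $H\geq h_0$ and $h+j\leq H$. Since always $N_j\leq k^H$, on $Q_h$ we have
\begin{equation}
\Ex\left(N_j(x,u)\mid\F_h\right)\leq\exp(C\log^2H)  \label{mean}
\end{equation}
for every loop of level at most $h$ and length at most $H^3$.

\bigskip

For the next three lemmas fix $h\geq h_0$ and $D\leq h$, and condition on
$\F_h$. Fix a walk $(x,u)$ of level $h$ with $|u|\leq h^3$, and a path
$x=y_0,y_1,\ldots,y_D$ of successive children. Write $u=u'su''$, where
$(xu',s)$ is the first step of level $h$. Put
\begin{equation*}
\tau_j=y_ju',\qquad \rho_j=\tau_js,\qquad \G_j=\F_{h+j},
\end{equation*}
and let $e_j$ be the link of $(\tau_j,s)$, which has level $h+j$. The vertex
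$\rho_j$ is $\G_j$-measurable. The steps of $(x,u')$ have level less than $h$,
so even $\tau_{j+1}$ is $\G_j$-measurable. It follows that, given $\G_j$ and
the permutations on all links of level $h+j$ other than $e_j$, the vertex
$\rho_{j+1}$ is a uniform child of $\rho_j$.

\begin{lemma}
\label{fresh}Let $(\rho_0,v)$ be a walk of level at most $h$, possibly empty,
and let $i\leq j\leq D$. Let $z_{i+1},\ldots,z_j$ be random vertices such that
$z_{l+1}$ is $\G_l$-measurable. On the event that $(\rho_i,v)$ does not use
$e_i$,
\begin{equation*}
\Prob\left(\rho_lv=z_l\text{ for }i<l\leq j\mid\G_i\right)\leq q^{i-j}.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} For $l\geq i$ the walk $(\rho_l,v)$ has level at most
$h+l$ and does not use $e_l$. So $\G_l$ and the other links of level $h+l$
determine the action of $v$ on the children of $\rho_l$. At most one child is
sent to $z_{l+1}$, and it equals $\rho_{l+1}$ with probability $1/q$.
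$\square$

\bigskip

Call a word $c$ \emph{admissible} if $(\rho_0,c)$ is a loop of level at most
$h$ and length at most $h^3$, and $c$ does not both begin with $s^{-1}$ and
end with $s$. Say that $c$ \emph{splits at depth }$i$ if $\rho_iv=\rho_i$ for
some nonempty proper prefix $v$ of $c$.

\begin{lemma}
\label{nosplit}Let $c$ be admissible and $i\leq j\leq D$. On the event that
$\rho_ic=\rho_i$ and $c$ does not split at depth $i$,
\begin{equation*}
\Prob\left(\rho_jc=\rho_j,\ Q_{h+j}\mid\G_i\right)\leq Kq^{(i-j)/2},
\qquad\text{where }K=\exp(C\log^2h).
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} The loop $(\rho_i,c)$ can use $e_i$ only in its first
step, with letter $s^{-1}$, or in its last step, with letter $s$. By
admissibility it does not do both. If $c=vs$ as a reduced word, then
$(\rho_i,v)$ avoids $e_i$, and we apply Lemma \ref{fresh} with $z_l=\tau_l$.
If $c$ begins with $s^{-1}$, we do the same for $c^{-1}$.

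Suppose now that $(\rho_i,c)$ avoids $e_i$. Then $(\rho_l,c)$ avoids $e_l$ for
all $l\geq i$, but it may still use links $e_{l'}$ with $l'<l$. Let
$m=\lfloor(i+j)/2\rfloor$, and let $E$ be the event that this happens for some
$m\leq l'<l<j$.

On $E$ there is a prefix $v$ of $c$ with $\rho_lv=\tau_{l'}$. The difference
$\Delta=l-l'\geq1$ equals $|\tau_0|-|\rho_0v|$, so it is determined by $v$.
Taking ancestors, we get $\rho_tv=\tau_{t-\Delta}$ for
$i+\Delta<t\leq m+\Delta$. Applying Lemma \ref{fresh} from depth $i+\Delta$
for each $v$ gives
\begin{equation*}
\Prob(E\mid\G_i)\leq(h^3+1)q^{i-m}.
\end{equation*}

Outside $E$ we use resampling. Take coordinates in which $s$ is a picked
letter. Form a new tuple by replacing $\pi(\tau_l,s)$, for $m\leq l<j$, with
new independent uniform permutations. Reveal both tuples one level at a time.
Before level $h+l$ is revealed, $\tau_l$ and $\tau_{l+1}$ are known. So the
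coordinates of the new tuple at that level, and the number of $\rho_{l+1}$
among the children of $\rho_l$, are uniform and independent of each other and
of the past. Consequently, given $\G_m$, the new tuple has the same law as the
old one, and $\rho_j$ is a uniform descendant of $\rho_m$ at depth $j-m$,
independent of the new tuple.

If $E$ fails, the walks $(\rho_l,c)$ with $m\leq l<j$ use none of the altered
links. By induction on $l$, the walk $(\rho_j,c)$ is then the same for both
tuples. So $\rho_jc=\rho_j$ implies that $\rho_mc=\rho_m$ and that $\rho_j$ is
fixed by the new value of $c$. By (\ref{mean}) at level $h+m$, with $H=2h$,
\begin{equation*}
\Prob\left(\rho_jc=\rho_j,\ Q_{h+j},\ \text{not }E\mid\G_m\right)
\leq\exp(C\log^2h)\,q^{m-j}.
\end{equation*}
Adding the two estimates proves the lemma. $\square$

\bigskip

A loop that splits can be traded for a substantially shorter one, so only a
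logarithmic number of trades is needed.

\begin{lemma}
\label{halving}If $c$ is admissible and $j\leq D$, then
\begin{equation*}
p(c,j):=\Prob\left(\rho_jc=\rho_j,\ Q_{h+j}\right)
\leq\exp(C\log^3h)\,q^{-j/2}.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} Put $\phi(c)=|c|$ if $c$ neither begins with $s^{-1}$
nor ends with $s$, and $\phi(c)=\frac32|c|$ for the other admissible words.
Suppose that $\rho_lc=\rho_l$ and $c$ splits at depth $l$. Cutting at the
visits to $\rho_l$ gives $c=c_1\cdots c_t$ with $t\geq2$, where each piece
labels a loop at $\rho_l$ and hence at $\rho_0$. We claim that some piece $c'$
is admissible and has $\phi(c')\leq\frac34\phi(c)$.

Since $c$ is reduced, two adjacent pieces cannot both be inadmissible. If two
pieces are admissible, the shorter one will do. Otherwise $t\leq3$. The case
$t=3$ is impossible, because $c_1$ and $c_3$, and therefore $c$, would be
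inadmissible. So $t=2$, and by symmetry we may assume that $c_2$ is the
inadmissible piece. Then $c$ ends with $s$, so $c_1$ does not begin with
$s^{-1}$. Nor does $c_1$ end with $s$, because $c_2$ begins with $s^{-1}$.
Thus $\phi(c_1)=|c_1|\leq\frac23\phi(c)$, which proves the claim.

On the event $\rho_jc=\rho_j$, let $i\leq j$ be the first depth at which $c$
does not split, or $i=j+1$ if there is none. For $i\geq1$ apply the claim at
depth $i-1$, and for $i\leq j$ apply Lemma \ref{nosplit} from depth $i$. This
gives
\begin{equation*}
p(c,j)\leq Kq^{-j/2}+\sum_{i=1}^{j+1}\sum_{c'}p(c',i-1)\,Kq^{(i-j)/2},
\end{equation*}
where $c'$ runs over the at most $h^6$ admissible subwords of $c$ with
$\phi(c')\leq\frac34\phi(c)$. Let $P(\lambda)$ be the maximum of
$q^{j/2}p(c,j)$ over $j\leq D$ and $\phi(c)\leq\lambda$, with $P(\lambda)=0$
for $\lambda<1$. Then $P(\lambda)\leq K+2qh^7KP(3\lambda/4)$. As
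$\phi\leq2h^3$, it suffices to iterate this $C\log h$ times. $\square$

\bigskip

We can now prove the estimate that the section was aiming at.

\begin{proposition}
\label{hit}Let $h\geq h_0$ and $D\leq h$, and condition on $\F_h$. Let $(x,u)$
be a walk of level $h$ with $|u|\leq h^3$. Let $y$ and $z$ be descendants at
depth $D$ of $x$ and $xu$. Then
\begin{equation*}
\Prob\left(yu=z,\ Q_{h+D}\right)\leq\exp(C\log^3h)\,q^{-D/4}.
\end{equation*}
\end{proposition}

\noindent\textbf{Proof.} Use the notation above with $y_D=y$, and let
$m=\lfloor D/2\rfloor$. On the event that $(\rho_m,u'')$ avoids $e_m$, apply
Lemma \ref{fresh} with the ancestors of $z$ as targets. It bounds the
probability by $q^{m-D}$.

Otherwise, as $u''$ does not begin with $s^{-1}$, some nonempty prefix $c$ of
$u''$ fixes $\rho_m$. This prefix is admissible. By Lemma \ref{halving}, the
probability that this happens together with $Q_{h+D}$ is at most
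$h^3\exp(C\log^3h)q^{-m/2}$. $\square$

\section{Cancellation\label{cancelsec}}

In this section we prove Theorem \ref{cancel}. We measure cancellation by
counting certain subwords, called folds. A word may repeat one fold many
times, so the folds in a word are far from independent. We therefore estimate
only one fold at a time, and let a generating function account for all the
ways of combining them.

\bigskip

Starting from $h_0$, define
\begin{equation*}
D_i=\left\lfloor\sqrt{h_0h_i}/3\right\rfloor,\qquad h_{i+1}=h_i+D_i.
\end{equation*}
Then $\sqrt{h_0h_i}/4\leq D_i\leq h_i/3$. Let $sut$ be a reduced word, where
$s,t$ are letters and $|u|\leq h_i^3$. We call it an $i$\emph{-fold} if there
are a walk $(x,u)$ and a factorization $u=u_1u_2u_3$ into subwords such that
\begin{itemize}
\item $x\in J_{s^{-1}}$ and $xu\in J_t$;
\item the walks $(x,u_1)$ and $(xu_1u_2,u_3)$, which may be empty, have level
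at most $h_i$;
\item $(xu_1,u_2)$ is a lift, at depth $D_i$, of a walk of level $h_i$.
\end{itemize}

This property is $\F_{h_{i+1}}$-measurable. For a given word there are at most
$(2h_i)^2(h_i^3+1)^2$ choices of the two endpoints and the factorization. For
each choice, $\F_{h_i}$ decides the second condition and determines the
required endpoints of the middle walk. So Proposition \ref{hit} gives, for
every word $w$,
\begin{equation}
\Prob\left(w\text{ is an }i\text{-fold},\ Q_{h_{i+1}}\mid\F_{h_i}\right)
\leq\exp(C\log^3h_i)\,q^{-D_i/4}\leq e^{-D_i/8}.  \label{fold}
\end{equation}

A reduced word $w=s_1\cdots s_m$ has $m-1$ \emph{junctions}, the $j$-th lying
between $s_j$ and $s_{j+1}$. For an interval $I=[a,b]$ of junctions let
$w_I=s_a\cdots s_{b+1}$. For the empty interval $[a,a-1]$ this is the single
letter $s_a$. A \emph{fold system} in $w$ is a set of pairs $(i,I)$ such that
\begin{itemize}
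\item $w_I$ is an $i$-fold;
\item if $(i,I)\neq(i',I')$, $i\leq i'$ and $I\cap I'\neq\emptyset$, then
$i<i'$ and $I\subseteq I'$.
\end{itemize}
The pair $(i,I)$ has \emph{type} $i$ and \emph{weight} $D_i$. Let $f_i(w)$ be
the largest total weight of a fold system with all types less than $i$. This
is $\F_{h_i}$-measurable. Put $f(w)=\sup_if_i(w)$.

\begin{lemma}
\label{few}With probability at least $1-2\varepsilon/3$, all nontrivial
reduced words satisfy $f(w)\leq16|w|\log(8n)$.
\end{lemma}

\noindent\textbf{Proof.} Let
\begin{equation*}
Z_i=\sum_{w\neq1}(4n)^{1-|w|}e^{f_i(w)/16},\qquad
Y_i=e^{D_i/16}\sum_{w\text{ an }i\text{-fold}}(4n)^{1-|w|}e^{f_i(w)/16},
\end{equation*}
where the sums run over reduced words. Since $f_0=0$, we have $Z_0\leq4n$.

Take a system that realizes $f_{i+1}(w)$, with $t$ intervals of type $i$.
These are disjoint and leave $t+1$ gaps, possibly empty. Each interval of
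lower type lies in one of these $2t+1$ intervals. Hence $f_{i+1}(w)$ is at
most $tD_i$ plus the sum of $f_i$ over the corresponding $2t+1$ subwords.
These subwords determine $w$, and their junctions partition those of $w$. So
\begin{equation}
Z_{i+1}\leq\sum_{t\geq0}Z_i^{t+1}Y_i^t.  \label{recursion}
\end{equation}

By (\ref{fold}),
$\Ex(Y_i\mathbf 1_{Q_{h_{i+1}}}\mid\F_{h_i})\leq e^{-D_i/16}Z_i$. So the event
that $Q$ holds, $Z_i\leq8n$ and $Y_i>8ne^{-D_i/32}$ has probability at most
$e^{-D_i/32}$. By the choice of $h_0$,
\begin{equation*}
\sum_ie^{-D_i/32}\leq\sum_{h\geq h_0}e^{-\sqrt{h_0h}/128}\leq e^{-h_0/200}
\leq\frac{\varepsilon}{128n^2}.
\end{equation*}
Together with (\ref{Q}), this shows that with probability at least
$1-2\varepsilon/3$ the event $Q$ holds and none of these events occurs. Then
(\ref{recursion}) gives, by induction,
\begin{equation*}
Z_i\leq4n\prod_{j<i}\left(1-64n^2e^{-D_j/32}\right)^{-1}\leq8n
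\end{equation*}
for all $i$. In particular each term of each $Z_i$ is at most $8n$. $\square$

\bigskip

The next lemma is deterministic. It says that folds account for most of the
cancellation. For $w=s_1\cdots s_m$ put
\begin{equation*}
\beta(w)=\tfrac12\left(\ell(s_1)+\cdots+\ell(s_m)-\ell(w)\right).
\end{equation*}

\begin{lemma}
\label{geometry}Suppose that $J_s\cap J_t$ has length less than $h_0$ for all
letters $s\neq t$. Then $\beta(w)\leq2f(w)+29h_0|w|$ for every nontrivial
reduced word $w$.
\end{lemma}

\noindent\textbf{Proof.} Let $\beta=\beta(w)$, $m=|w|$, $g_j=s_1\cdots s_j$
and $p_j=og_j^{-1}$. Then $d(v,p_j)=|vg_j|$ for every vertex $v$, and
\begin{equation*}
[p_{j-1},p_j]\,g_{j-1}=J_{s_j},\qquad[p_{j-1},p_j]\,g_j=J_{s_j^{-1}}.
\end{equation*}
Consider the path from $p_0=o$ to $p_m$ that runs through the segments
$[p_{j-1},p_j]$ in turn. We regard junction $j$ as the moment at which the
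$j$-th segment ends. The path makes exactly $\beta$ moves towards $o$.

An \emph{excursion} with base $v$ is a subpath that moves from $v$ to a child
of $v$ and ends at the next return to $v$. There are $\beta$ excursions, and
any two are nested or have disjoint interiors. The \emph{height} of an
excursion $E$ is the largest distance from its base that it reaches. This is
attained at a junction. Let $I(E)=[a,b]$ be the interval of junctions in the
interior of $E$. The base $v$ lies on the segments numbered $a$ and $b+1$, and
on none in between. Hence
\begin{equation*}
(vg_a,\ s_{a+1}\cdots s_b)
\end{equation*}
is a walk from $J_{s_a^{-1}}$ to $J_{s_{b+1}}$, which we call the walk of $E$.
If the height is at least $h_0$, then $a<b$ by the hypothesis, and the level
of this walk equals the height.

For each excursion of height $h\geq2$, choose one of height $h-1$ directly
inside it and call it the \emph{heir}. This partitions the excursions into
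\emph{chains} $E_1\subset\cdots\subset E_\lambda$, where $E_h$ has height $h$
and is the heir of $E_{h+1}$. The lengths $\lambda$ of the chains add up to
$\beta$. There are at most $m$ chains, because the excursions of height $1$
contain different junctions. By the Cauchy--Schwarz inequality,
\begin{equation}
\sum_{\text{chains}}\sqrt{h_0\lambda}\leq S:=\sqrt{h_0m\beta}.  \label{CS}
\end{equation}

A \emph{block} of type $i$ and weight $D_i$ is a pair $E'\subset E$ in one
chain, with heights $h_i$ and $h_{i+1}$. The blocks in a chain of length
$\lambda$ have total weight at least $\lambda-h_0-\sqrt{h_0\lambda}$. So all
blocks together weigh at least $\beta-h_0m-S$.

Let $v'$ and $v$ be the bases of $E'$ and $E$. Call the block \emph{bad} if
one of the following holds:
\begin{enumerate}
\item $|I(E)|>h_i^3$;
\item $d(v,p_j)>h_i$ for some $j\in I(E)\setminus I(E')$;
\item $d(v,p_j)>h_i$ for some $j\in I(E')$ that has a neighbour $j'=j\pm1$ in
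$I(E)\setminus I(E')$.
\end{enumerate}
For $j\in I(E')$, the vertex $v'$ lies on $[p_j,v]$ at distance $D_i$ from
$v$. So the corresponding part of the walk of $E$ is a lift at depth $D_i$ of
the walk of $E'$. If the block is not bad, the remaining steps have level at
most $h_i$, and $w_{I(E)}$ is an $i$-fold. Excursions that share an interior
junction are nested, and properly nested excursions have different heights.
Thus the blocks that are not bad give a fold system, and they weigh at most
$f(w)$. It remains to weigh the bad blocks.

Blocks of one type have disjoint intervals $I(E)$. So those that satisfy
condition 1 weigh at most $\sum_iD_im/h_i^3\leq m$.

Under condition 2, let $E''$ be the smallest member of the chain with
$j\in I(E'')$. Then $E'\subsetneq E''\subseteq E$. The second vertex of $E''$
is within distance $D_i$ of $v$. So $j$ is interior to an excursion directly
inside $E''$ that is not the heir and has height
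$\lambda>h_i-D_i\geq2h_i/3$. This excursion is the top of its own chain. It
determines $E''$, and hence the block. Since $D_i\leq\sqrt{h_0\lambda}$, these
blocks weigh at most $S$ by (\ref{CS}).

Under condition 3, the smallest excursion $E''$ with $j,j'\in I(E'')$
satisfies $E'\subsetneq E''\subseteq E$. It therefore belongs to the chain,
and so the pair $(j,j')$ determines the block. Let $b_l$ be the number of
edges of the $l$-th segment that lie in some excursion, so that
$\sum_lb_l=2\beta$. If the segment between $j$ and $j'$ is the $l$-th, then
its part from $p_j$ to $v'$ lies in $E'$, and $b_l>2h_i/3$. Thus
$D_i\leq\sqrt{h_0b_l}$. Each segment gives two ordered pairs, so these blocks
weigh at most $2\sum_l\sqrt{h_0b_l}\leq3S$.

Altogether $\beta\leq f(w)+(h_0+1)m+5S$. Since $5S\leq(\beta+25h_0m)/2$, the
lemma follows. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{cancel}.} We first drop the
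conditioning. The law of $a_j$ is invariant on both sides under the stabilizer
of $o$. So the $2n$ vertices $os^{-1}$ are independent, and each is uniform on
its sphere about $o$. The hypothesis of Lemma \ref{geometry} therefore fails
with probability at most $4n^2q^{-h_0}\leq\varepsilon/3$. Lemma \ref{few}
holds for every value of the data on which we conditioned. Hence, with
probability at least $1-\varepsilon$,
\begin{equation*}
2\beta(w)\leq\left(64\log(8n)+58h_0\right)|w|\leq C|w|\log(n/\varepsilon)
\end{equation*}
for all reduced words $w$. $\square$

\section{Trichotomy for products\label{trichotomy}}

We return to $A=A_1\times\cdots\times A_r$ and prove Theorem \ref{main}. Let
$U_i$ be the stabilizer of $o_i$ in $A_i$, and let $U=\prod_iU_i$. As $U$ is
compact and open, a torsion-free subgroup of $A$ is discrete exactly when it
meets $U$ trivially.

\begin{lemma}
\label{generic}A generic tuple in $A^n$ has the following properties.\newline
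(G1) Each of its projections freely generates $\Gamma_i$, which is discrete,
is precompact, or has closure containing $A_i^0$.\newline
(G2) No nontrivial element of $\Gamma_i$ fixes both a vertex and an end of
$T_i$.\newline
(G3) If $\Gamma_i$ is not discrete and $j\neq i$, then no isomorphism
$T_i\rightarrow T_j$ conjugates the $i$-th projection of the tuple to the
$j$-th.
\end{lemma}

\noindent\textbf{Proof.} Property (G1) is Theorem \ref{known}(i). For (G2),
fix a nontrivial word and a vertex. The tuples for which the word fixes a ray
from this vertex form a closed set. It is null by Theorem \ref{known}(ii), and
hence nowhere dense.

For (G3), let $V<A_i$ be the stabilizer of a vertex or a geometric edge. The
signs of its actions on the successive spheres about the fixed point define a
continuous homomorphism onto an infinite abelian group. So the conjugacy
classes of $V$ are null. As $V$ has countable index, the conjugacy class in
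$A_i$ of any elliptic element is null. Now consider the pairs
$(g,g')\in A_i\times A_j$ in which $g$ is elliptic and is conjugated to $g'$
by an isomorphism of trees. They form a $\sigma$-compact set, which is null by
Fubini's theorem and hence meager. If (G3) fails, then by Theorem
\ref{known}(iii) some primitive word takes its value in this set. Evaluation
of a primitive word is a measure-preserving homeomorphism followed by a
coordinate projection, and there are countably many such words. $\square$

\bigskip

\begin{proposition}
\label{split}Let $r\geq1$. Suppose that (G1)--(G3) hold and that $\Gamma$ is
not discrete. Then case c) of Theorem \ref{main} holds.
\end{proposition}

\noindent\textbf{Proof.} Let $G$ be the closure of $\Gamma$, and take
$1\neq w\in\Gamma\cap U$. By (G1) no $\Gamma_i$ is discrete, so
$\overline{\Gamma_i}\supseteq A_i^0$ for $i\in\mathcal I$. It suffices to show
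that $G\supseteq A_i^0$ for each $i\in\mathcal I$, say for $i=1$, since
cocompactness is then clear. The closed subgroup $G\cap A_1$ is normalized by
$\Gamma_1$, and hence by $A_1^0$. By Theorem \ref{known}(iv) we only need to
show that it is nontrivial. We use induction on $r$. Let
\begin{equation*}
\Lambda=\Gamma\cap(A_1\times U_2\times\cdots\times U_r).
\end{equation*}

Suppose first that some $c\in\Lambda$ is hyperbolic on $T_1$, with attracting
end $\xi$. This is always so if $r=1$. By (G2), the orbit of $\xi$ under $w$
is infinite. Only finitely many primes divide the orders of the finite
continuous quotients of $U$. So $\overline{\langle w\rangle}$ is a finite
product of procyclic pro-$p$ groups, and $\xi$ has an infinite orbit under one
of them. Let $g$ generate this factor topologically. Then
$g^{p^m}\rightarrow1$, and no $g^{p^m}$ fixes $\xi$.

Let $x_m$ be the last vertex of the ray $[o_1,\xi)$ that is fixed by
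$g^{p^m}$. For large $m$ it lies on the axis of $c$. So along a subsequence
$x_m=xc^{j_m}$ for one vertex $x$. The elements
\begin{equation*}
c^{j_m}g^{p^m}c^{-j_m}\in G
\end{equation*}
fix $x$ and move one of its neighbours. Their other coordinates tend to $1$,
because there $c$ lies in a compact group. Any limit point is a nontrivial
element of $G\cap A_1$.

Suppose next that all elements of $\Lambda$ are elliptic on $T_1$ and that
$G\cap A_1=1$. We derive a contradiction. Since $w\in\Lambda$, property (G2)
and Theorem \ref{known}(iv) show that $\Lambda$ is precompact. Its closure is
$G\cap(A_1\times U_2\times\cdots\times U_r)$. So the projection of $G$ to
$A_2\times\cdots\times A_r$ is proper and injective. Its image $G'$ is closed,
and $G$ is the graph of a continuous homomorphism
$\varphi:G'\rightarrow A_1$.

The projection of $\Gamma$ is dense in $G'$, and it is not discrete because of
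$w$. By induction, the product of the $A_i^0$ with $1\neq i\in\mathcal I$ is a
cocompact subgroup of $G'$. As $\varphi(G')\supseteq\Gamma_1$ is not
precompact, $\varphi$ is nontrivial on one of these $A_i^0$. By simplicity it
maps $A_i^0$ injectively into $A_1^0$. The image is normalized by $\Gamma_1$,
so it is dense in $A_1^0$. The preimage of $U_1$ in $A_i^0$ is then a proper
open subgroup, and it is compact by Theorem \ref{known}(v). Thus $\varphi$
restricts to an isomorphism of topological groups $A_i^0\rightarrow A_1^0$.

The maximal compact subgroups of $\Aut^0(T)$ are the vertex stabilizers. Two
different vertices are adjacent exactly when the intersection of their
stabilizers has the least possible index. Therefore the isomorphism is induced
by an isomorphism $\psi:T_i\rightarrow T_1$. For $\gamma\in\Gamma$, the
elements $\gamma_1$ and $\psi^{-1}\gamma_i\psi$ act in the same way on $A_1^0$
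by conjugation. The centralizer of $A_1^0$ is trivial, so they are equal. This
contradicts (G3). $\square$

\bigskip

\begin{lemma}
\label{meager}The tuples that freely generate a discrete group with no
discrete projection $\Gamma_i$ form a nowhere dense set.
\end{lemma}

\noindent\textbf{Proof.} Let $O\subseteq A^n$ be the open set of tuples on
which some nontrivial word takes a value in $U$. A tuple as in the lemma is
not in $O$. We show that it lies in $\overline O$, which suffices because
$\overline O\setminus O$ is nowhere dense.

By Theorem \ref{known}(iii), for each $i$ some primitive word is elliptic on
$T_i$. Every elliptic element is a limit of elements of finite order. So an
arbitrarily small change of the $i$-th projection of the tuple gives the map
$F_n\rightarrow A_i$ a nontrivial kernel. Do this for every $i$. Finitely many
nontrivial normal subgroups of $F_n$ have nontrivial intersection, so the new
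tuple lies in $O$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.} Freeness and the trichotomy
follow from Lemma \ref{generic} and Proposition \ref{split}. The cases exclude
each other because in case c) the infinite group $\Gamma$ is not discrete.
Case b) is meager by Lemma \ref{meager}.

To show that it has infinite measure, choose a surjection
\begin{equation*}
\sigma:\{1,\ldots,r\}\rightarrow\{1,\ldots,\min(n,r)\}.
\end{equation*}
For odd $L$ define $X_L\subseteq A^n$ as follows. For $j\leq r$, the element
$a_j$ has displacement $L$ in $T_i$ if $\sigma(i)=j$, and displacement $0$
otherwise. Any further generators have displacement $L$ in every tree. The
sets $X_L$ are disjoint, and each has measure at least $1$.

Apply Theorem \ref{cancel} in each tree, with $\varepsilon=1/(2r)$. We get a
constant $C'$, independent of $L$, such that on at least half of $X_L$ every
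reduced word loses at most $C'$ per letter in each tree. Let $L\geq rC'+1$.
Adding over the trees gives
\begin{equation}
\sum_{i=1}^rd(o_i,o_iw)\geq|w|\qquad\text{for all reduced }w,  \label{qi}
\end{equation}
so $\Gamma$ is free and discrete. In each tree some generator fixes $o_i$, and
by (G1) it almost surely has infinite order there. So no $\Gamma_i$ is
discrete. Hence case b) has measure at least $1/2$ in each of infinitely many
$X_L$. $\square$

\section{Applications\label{applications}}

In this section we derive Corollary \ref{far}. Then we explain what Theorem
\ref{cancel} says about commensurators in Lie groups.

\bigskip

\noindent\textbf{Proof of Corollary \ref{far}.} For 1), apply Theorem
\ref{cancel} in each tree with $\varepsilon/r$, and add the inequalities. If
the constant in the corollary is large enough, we obtain (\ref{qi}), which
gives all the assertions.

For 2), take the tuples in $X_L$ found in the proof of Theorem \ref{main}, and
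discard the nullset where (G1)--(G3) fail. In $T_i$ the generator
$a_{\sigma(i)}$ has unbounded orbits, by Theorem \ref{cancel} applied to its
powers. It lies outside $A_i^0$ because $L$ is odd. As $\Gamma_i$ is not
discrete, (G1) shows that it is dense in $A_i$.

If $n\geq r$, let $\sigma$ be the identity and omit the $j$-th factor. Then
$a_j$ fixes the base point of the remaining product, so the projection of
$\Gamma$ is not discrete. By Proposition \ref{split} its closure contains
$\prod_{i\neq j}A_i^0$. For $i\leq r$, the generator $a_i$ has odd
displacement in $T_i$ only. So the closure is all of $\prod_{i\neq j}A_i$.
$\square$

\bigskip

\noindent\textbf{Remark.} Suppose that all $n$ generators have the same
displacements, adding up to $L$, and that $n>(\max_ik_i)^L$. Then two of them
send the base point to the same vertex, and $\Gamma$ is almost surely not
discrete. So the order $\log n$ in Corollary \ref{far}, and with it in Theorem
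\ref{cancel}, cannot be lowered. We have not determined the best constant.

\bigskip

The \emph{commensurator} of a subgroup $\Lambda<G$ consists of those $g\in G$
for which $\Lambda\cap g^{-1}\Lambda g$ has finite index in both groups. For a
noncompact simple Lie group, the Greenberg--Shalom hypothesis asserts that a
discrete Zariski dense subgroup with dense commensurator is an arithmetic
lattice; see \cite{BFMvL}. That paper also explains the connection with
discrete subgroups of products, which we use below. Theorem \ref{cancel}
supplies one of the two factors needed for a counterexample.

\begin{proposition}
\label{GS}Let $G$ be a connected noncompact simple Lie group with trivial
centre. Suppose that $a,b\in G$ generate a dense subgroup, and that the
following holds for some $0<\delta<1$: among the reduced words in which at
most a proportion $\delta$ of the letters are $b^{\pm1}$, only finitely many
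take their value in any given compact subset of $G$. Then the
Greenberg--Shalom hypothesis fails for $G$.
\end{proposition}

\noindent\textbf{Proof.} Let $|w|_b$ be the number of letters $b^{\pm1}$ in
$w$. By Theorem \ref{cancel} there is a constant $C'$ such that, for every
$L$, the free group $F_2$ on the symbols $a,b$ acts on the $3$-regular tree
with $oa=o$ and
\begin{equation*}
\ell(w)\geq L|w|_b-C'|w|\qquad\text{for all reduced }w.
\end{equation*}
Take $L>C'/\delta$, and let $\Lambda<F_2$ be the stabilizer of $o$. It is
commensurated by $F_2$. It is infinite since it contains $a$, and it has
infinite index since $b$ has unbounded orbits. A nontrivial finitely generated
commensurated subgroup of a free group has finite index, so $\Lambda$ is not
finitely generated.

Every $w\in\Lambda$ has $|w|_b\leq\delta|w|$. So the map
$\Lambda\rightarrow G$ is proper, and as $\Lambda$ is torsion-free, it embeds
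$\Lambda$ as a discrete subgroup. The commensurator of this subgroup contains
$a$ and $b$, and so it is dense. The identity component of its Zariski closure
is nontrivial and is normalized by the commensurator, so the subgroup is
Zariski dense. It is not a lattice, because lattices in $G$ are finitely
generated. $\square$

\bigskip

We do not know whether a pair as in Proposition \ref{GS} exists in any simple
Lie group.

\begin{thebibliography}{99}

\bibitem{AG} M. Ab\'ert and Y. Glasner, Generic groups acting on regular
trees, \emph{Trans. Amer. Math. Soc.} 361 (2009); arXiv:math/0702736.

\bibitem{AG2} M. Ab\'ert and Y. Glasner, Most actions on regular trees are
almost free, \emph{Groups Geom. Dyn.} 3 (2009); arXiv:0810.1731.

\bibitem{AV} M. Ab\'ert and B. Vir\'ag, Dimension and randomness in groups
acting on rooted trees, \emph{J. Amer. Math. Soc.} 18 (2005).

\bibitem{Akhmedov} A. Akhmedov, Irreducible discrete subgroups in products of
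simple Lie groups, arXiv:2406.12107.

\bibitem{AR} A. Avila and T. Roblin, Uniform exponential growth for some
$\mathrm{SL}(2,\mathbb R)$ matrix products, \emph{J. Mod. Dyn.} 3 (2009).

\bibitem{BF} J. Bochi and B. Fayad, Dichotomies between uniform hyperbolicity
and zero Lyapunov exponents for $\mathrm{SL}(2,\mathbb R)$ cocycles,
\emph{Bull. Braz. Math. Soc.} 37 (2006).

\bibitem{BFMvL} N. Brody, D. Fisher, M. Mj and W. van Limbeek,
Greenberg--Shalom's commensurator hypothesis and applications,
arXiv:2308.07785.

\bibitem{BM} M. Burger and S. Mozes, Lattices in products of trees and a
theorem of H.~C. Wang, arXiv:1305.4922.

\bibitem{Button} J. O. Button, Groups acting on products of locally finite
trees, arXiv:2603.06139.

\bibitem{CDM} P.-E. Caprace and T. De Medts, Simple locally compact groups
acting on trees and their germs of automorphisms, \emph{Transform. Groups} 16
(2011); arXiv:1002.0220.

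\bibitem{FK} B. Fayad and R. Krikorian, Exponential growth of product of
matrices in $\mathrm{SL}(2,\mathbb R)$, \emph{Nonlinearity} 21 (2008).

\bibitem{FLSS} D. Fisher, M. Larsen, R. Spatzier and M. Stover, Character
varieties and actions on products of trees, \emph{Israel J. Math.} 225 (2018);
arXiv:1605.05163.

\bibitem{Tits} J. Tits, Sur le groupe des automorphismes d'un arbre, in
\emph{Essays on Topology and Related Topics}, Springer, 1970.

\bibitem{Tsouvalas} K. Tsouvalas, Nonarchimedean discrete groups and
quasi-isometric doubles of free groups, arXiv:2610.16291.

\bibitem{Weidmann} R. Weidmann, The Nielsen method for groups acting on trees,
\emph{Proc. London Math. Soc.} 85 (2002).

\end{thebibliography}

\end{document}
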